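\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Uniform space--time bounds for the focusing nonlinear Schr\"odinger equation with elliptic and general bounded background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
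\noindent
We study the cubic focusing nonlinear Schr\"odinger equation on the line for bounded initial data with four derivatives, without decay, periodicity or spectral assumptions. This class contains the step-like and the smooth bounded perturbations of elliptic travelling waves. We prove that, for an absolute $\delta>0$, the average of $|u|^{4+\delta}$ over a space--time box of side $T$ is bounded uniformly in $T$. Consequently every global solution has statistically stationary limit states, and in the semiclassical limit neither mass nor potential energy concentrates in space--time. The bound fails for every exponent above $5$, already for arbitrarily small compactly supported perturbations of any elliptic wave.
\end{abstract}

\tableofcontents

\section{Introduction and outline}

This paper concerns the long-time behaviour of the cubic focusing nonlinear Schr\"odinger (NLS) equation
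\begin{equation}\label{nls}
\ii u_t+\tfrac12u_{xx}+|u|^2u=0,\qquad u(x,0)=u_0(x),\qquad x\in\R,
\end{equation}
when $u_0$ is bounded but need not decay. A basic example of a non-decaying background is an elliptic travelling wave
\begin{equation}\label{ell}
u_e(x,t)=\e^{\ii\omega_0t}\,V(x-vt),\qquad |V|\ \text{periodic and non-constant}.
\end{equation}
These waves are linearly unstable on the line \cite{DS}. In order to learn what their unstable perturbations become after a long time, Grava, Jenkins, Zhang and Zhang \cite{GJZZ1,GJZZ2} built a scattering theory for data that approach two such waves $u_e^\ell$, $u_e^r$:
\begin{equation}\label{step}
u_0\in W^{4,1}_{\rm loc}(\R),\qquad u_0-u_e^\ell(\cdot,0)\in W^{4,1}(\R^-),\qquad u_0-u_e^r(\cdot,0)\in W^{4,1}(\R^+).
\end{equation}

The first part of that question is whether the instability saturates, so that the solution keeps the size of its background. The classical conservation laws do not decide this, since the mass is infinite and the energy density $|u_x|^2-|u|^4$ has no sign. Even for data with a large period $L$, they bound the mean of $|u|^4$ only by a multiple of $L^2$.

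Long-time asymptotics have been obtained, under spectral hypotheses, for rapidly decaying perturbations of a plane wave \cite{BM} and of finite-gap backgrounds \cite{MF}. For general bounded data, a problem raised in \cite{DSS}, global existence was proved only recently, by Kotani, Wang, Xu and Zhang \cite{KWXZ}. Their bounds hold on finite time intervals and give no growth rate. When $u_0'\in L^2$, Athanassoulis \cite{Ath} obtained bounds that grow exponentially. Numerical experiments suggest much more. A noisy elliptic wave relaxes to a statistically stationary state, known as integrable turbulence \cite{AZ,ACERRS}, whose fourth moment can be computed within soliton gas theory \cite{CERTRS}. To our knowledge, however, no moment above the second has been bounded uniformly in time for general data. We prove such a bound here.

We use the Zakharov--Shabat (ZS) pair \cite{ZS}
\begin{subequations}\label{lax}
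\begin{align}
\psi_x&=\mathcal L\psi,& \mathcal L&=-\ii z\sigma_3+U,\qquad U=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\label{zs}\\
\psi_t&=\mathcal B\psi,& \mathcal B&=z\mathcal L+\tfrac\ii2\sigma_3\left(|u|^2+U_x\right),
\end{align}
\end{subequations}
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

\paragraph{Statement of the results.}
We make two assumptions.

\begin{assumption}\label{a1}
$\displaystyle\sup_{a\in\R}\ \sum_{j=0}^4\int_a^{a+1}|\partial_x^ju_0|\dd x\le K$.
\end{assumption}

\begin{assumption}\label{a2}
The solution is regular on $[0,T]$, meaning that $u,u_x,u_{xx},u_t$ are continuous and bounded on $\R\times[0,T]$.
\end{assumption}

The second assumption is qualitative, and the bounds in it enter none of our constants. A solution that is regular on every bounded time interval exists for periodic or decaying $H^3$ data, by the classical theory, and for every $u_0\in W^{7,\infty}(\R)$, by \cite{KWXZ}. Proposition~\ref{p:global} shows that one also exists for all data \eqref{step}.

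\begin{theorem}[Uniform bound]\label{t:main}
There is an absolute constant $\delta>0$ such that, under Assumptions \ref{a1} and \ref{a2}, for all $T\ge1$ and $x_0\in\R$,
\begin{equation}\label{main}
\frac1{T^2}\int_0^T\!\!\int_{x_0-T}^{x_0+T}|u(x,t)|^{4+\delta}\dd x\dd t\le C_K ,
\end{equation}
where $C_K$ depends only on $K$. In particular, waves of height above $\lambda$ occupy at most a fraction $C_K\lambda^{-4-\delta}$ of the box.
\end{theorem}

\begin{corollary}\label{c:main}
\begin{enumerate}
\item If $u_0$ satisfies Assumption \ref{a1} and has period $L$, then for all $T\ge1$, with a constant independent of $L$,
\[
\frac1{LT}\int_0^T\!\!\int_0^L\left(|u_x|^2+|u|^{4+\delta}\right)\dd x\dd t\le C_K .
\]
\item Let $u^\varepsilon$ be a regular solution of $\ii\varepsilon u_t+\frac{\varepsilon^2}2u_{xx}+|u|^2u=0$ with $|(\varepsilon\partial_x)^ju^\varepsilon(x,0)|\le K$ for $0\le j\le4$. Then for all $x_0$ and all $t_0\ge\varepsilon$,
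\[
\int_0^{t_0}\!\!\int_{x_0-t_0}^{x_0+t_0}|u^\varepsilon|^{4+\delta}\dd x\dd t\le C_K\,t_0^2 .
\]
\end{enumerate}
\end{corollary}

The first part follows from \eqref{main} and conservation of energy, and the second by rescaling. The second part covers smooth WKB data at all times, before and after breaking. Rigorous descriptions after breaking have so far required analytic or special data; see for example \cite{KMM,JM}.

\begin{theorem}[Stationary limit states]\label{t:limit}
Let $u_0$ satisfy Assumption \ref{a1}, and let $u$ be regular on every bounded time interval. Let $\mathbb P_T$ be the law, in $L^4_{\rm loc}(\R^2)$, of the translate $u(x+\cdot,t+\cdot)$, where $(x,t)$ is uniform in $[-T,T]\times[0,T]$. Every sequence $T\to\infty$ has a subsequence along which $\mathbb P_T$ converges weakly. The limit $\mathbb P$ is invariant under space and time translations and is carried by distributional solutions $w$ of the NLS equation. Along the subsequence,
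\[
\frac1{2T^2}\int_0^T\!\!\int_{-T}^T|u|^p\dd x\dd t\longrightarrow \mathbb E_{\mathbb P}\int_{[0,1]^2}|w|^p\dd x\dd t,\qquad 0<p<4+\delta .
\]
\end{theorem}

\begin{theorem}[Large waves]\label{t:sharp}
Let $u_e$ be any elliptic wave and let $k\ge4$. There are $a,c_0>0$ such that for every large $N$ one can find $x_N\in\R$ and $\phi_N\in C_c^\infty(\R)$, with $\|\phi_N\|_{C^k}\le\e^{-N}$, for which the solution with $u_0=u_e(\cdot,0)+\phi_N$ satisfies
\[
|u(x,t)|\ge c_0N\qquad\text{for}\quad |x-x_N|\le c_0N^{-1},\quad|t-aN|\le c_0N^{-2}.
\]
\end{theorem}

Taking $T=2aN$, we see that \eqref{main} is false if $4+\delta$ is replaced by any $p>5$. Without the time average it is false for every $p>2$. Thus the critical exponent lies in $(4,5]$. We expect it to be $5$, the value suggested by the Talanov collapse studied in \cite{BJM}, but we do not prove this. Nor do we claim that the limit in Theorem~\ref{t:limit} is unique.

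The proof of Theorem \ref{t:main} rests on the following observation. Let $\psi$ be the solution of \eqref{lax} that decays at $+\infty$, and put $q=|\psi_1|^2/|\psi|^2$ and $z=\xi+\ii y$. Then the space--time average of
\[
4y^3\int_\R q(x,t,\xi+\ii y)^2\dd\xi
\]
is independent of $y$, up to boundary terms. As $y\to\infty$ it tends to the average of $\frac\pi8|u|^4$, while at a fixed height $y$ it is controlled by the mass. This gives the fourth moment. Moreover, waves much taller than $y$ contribute at height $y$ only through their mass, and this gives the exponent $4+\delta$.

Several ingredients have precedents. Weyl functions on a domain that approaches the real axis are used in \cite{KWXZ}. Klaus \cite{Klaus} builds positive conserved densities from Weyl functions in the defocusing case, and the net mass transfer is the main tool of \cite{Ath}. Pairing two conservation laws is the device of compensated compactness \cite{Tartar} and of bilinear virial identities \cite{PV}. The last step follows Gehring \cite{Gehring}. For Theorem~\ref{t:sharp} we use the multi-breathers of \cite{FLT} and the peak-height formula of \cite{CANB}, with estimates uniform in the number of breathers.

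Section \ref{s:weyl} introduces the Weyl solutions and bounds the transport of mass. Section \ref{s:id} proves the identity and the bound on the fourth moment. Theorem \ref{t:main} is proved in Section \ref{s:pert} and Theorem \ref{t:sharp} in Section \ref{s:sharp}. The Appendix contains the construction of the Weyl solutions, global existence for step-like data, and the proof of Theorem \ref{t:limit}.

\section{Weyl solutions and transport of mass}\label{s:weyl}

In Sections \ref{s:weyl}--\ref{s:pert} both assumptions hold, $T\ge1$, $x_0=0$ and $z=\xi+\ii y$. Constants in $\lesssim$ depend only on $K$, and $C$ denotes absolute constants. Constants in $\mathcal O(\cdot)$ may depend on $u$ and $T$; they serve only to justify limits and integrations. Set
\[
\chi(x)=\frac{\e^{-|x|/T}}{2T},\qquad \av F_t=\int_\R F(x,t)\chi(x)\dd x,\qquad\av F=\frac1T\int_0^T\av F_t\dd t .
\]
For functions of polynomial growth in $x$,
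\begin{equation}\label{weight}
|\av{F_x}_t|\le T^{-1}\av{|F|}_t,\qquad \av{|F(\cdot+\sigma)|}_t\le\e^{|\sigma|}\av{|F|}_t .
\end{equation}

\subsection{Definitions and symmetry}

The following lemma is proved in Appendix \ref{app:weyl}.

\begin{lemma}\label{l:weyl}
Let $k\in\{2,4\}$ and $\sup_a\sum_{j\le k}\int_a^{a+1}|\partial^j_xw|\le K$. There is $h\ge1$, depending only on $K$, such that for $y\ge h(1+|\xi|)^{1-k}$ equation \eqref{zs} with potential $w$ has nonzero solutions $\psi^\pm$ decaying at $\pm\infty$, unique up to scalars. The ratios $m^+=\psi_1^+/\psi_2^+$ and $m^-=\psi_2^-/\psi_1^-$ are holomorphic near this region, and on it $|m^\pm|\le\frac12$ and $|m^\pm|\lesssim|z|^{-1}$.
\end{lemma}

Apply the lemma to $u_0$ with $k=4$, and let $\Omega=\{y\ge h(1+|\xi|)^{-3}\}$. For $z\in\Omega$ let $\psi^\pm(x,t,z)$ solve both equations \eqref{lax}, with $\psi^+=(m^+,1)^\top$ and $\psi^-=(1,m^-)^\top$ at $x=t=0$. They are holomorphic in $z$. Since $\mathcal B$ is bounded in $(x,t)$, they decay at $\pm\infty$ for every $t$. For $t>0$ the ratios $m^\pm(x,t,z)$ may have poles.

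The reflection
\begin{equation}\label{refl}
u(x,t)\mapsto u(-x,t),\qquad\psi^\pm(x,t,z)\mapsto\sigma_1\overline{\psi^\mp(-x,t,-\bar z)}
\end{equation}
preserves this setting. So we compute with $\psi^+$, and often drop the superscript $+$.

Lemma \ref{l:weyl} with $k=2$, applied to $u(\cdot,t)$, gives an $h'$ depending on $u$ and $T$ such that
\begin{equation}\label{qual}
m^\pm=\mathcal O(|z|^{-1})\quad\text{for }z\in\Omega,\ y(1+|\xi|)\ge h',\quad\text{uniformly in }(x,t).
\end{equation}
By the Riccati equation $m_x=-2\ii zm+u+\bar um^2$, the remainder $E=m-\frac u{2\ii z}-\frac{u_x}{4z^2}$ is a bounded solution of $E_x=-2\ii zE+\mathcal O(|z|^{-2})$. Hence, as $z\to\infty$ with $y\ge1$,
\begin{equation}\label{asym}
m^+=\frac u{2\ii z}+\frac{u_x}{4z^2}+\mathcal O\Big(\frac1{y|z|^2}\Big),\qquad m^-=\frac{\bar u}{2\ii z}+\mathcal O(|z|^{-2}).
\end{equation}

With $\theta=zx+z^2t$, define
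\[
\Phi^\pm=\log|\psi^\pm\e^{\mp\ii\theta}|,\qquad q^\pm=\frac{|m^\pm|^2}{1+|m^\pm|^2},\qquad b=\frac{2m^+}{1+|m^+|^2},\qquad\bar ub=c-\ii s,
\]
where $c$ and $s$ are real. The functions $\Phi^\pm$ are smooth and subharmonic in $z$, and $|b|^2=4q(1-q)$. Direct computation from \eqref{lax} gives
\begin{gather}
f:=\Phi^+_x=2yq,\qquad g:=\Phi^+_t=y(4\xi q-s),\qquad\Phi_x^-=-2yq^-,\label{fg}\\
q_x=4yq(1-q)+c,\qquad b_x=-2\ii zb+2u-4q(u+yb).\label{bloch}
\end{gather}
Let $M(x,t)$ be the potential of the mass conservation law:
\[
M_x=|u|^2,\qquad M_t=-\Im(\bar uu_x),\qquad M(0,0)=0 .
\]
Inserting \eqref{asym} into \eqref{fg} yields
\begin{equation}\label{masslim}
\lim_{Y\to\infty}Y\,\Phi^\pm(x,t,\ii Y)=\pm\tfrac12M(x,t).
\end{equation}
The Wronskian $W=\det(\psi^-,\psi^+)$ is independent of $(x,t)$, with $|W-1|\le\frac14$ and $W-1=\mathcal O(|z|^{-2})$. We measure the angle between the two solutions by
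\begin{equation}\label{defD}
D:=\Phi^++\Phi^--\log|W|=\frac12\log\frac{(1+|m^+|^2)(1+|m^-|^2)}{|1-m^+m^-|^2}\ge0 .
\end{equation}

We will repeatedly use Jensen's inequality in the following form.

\begin{lemma}\label{l:jensen}
Let $F$ be subharmonic near $\{\Im z\ge y\}$, bounded above on this half-plane and integrable on its boundary. If $YF(\ii Y)\to\kappa$ as $Y\to\infty$, then $\int F(\xi+\ii y)\dd\xi\ge\pi\kappa$. Equality holds if $F$ is bounded and harmonic.
\end{lemma}

\begin{proof}
$F(\ii Y)$ is at most the Poisson integral of the boundary values. Multiply by $Y$ and let $Y\to\infty$. In the harmonic case apply this also to $-F$.
\end{proof}

In particular $\int\log|W|\dd\xi=0$ for $y\ge h$.

\subsection{Transport of mass}

Let $\omega(z)=y/(2|z|^2)$. This function is harmonic, and $\int\omega\dd\xi=\pi/2$.

\begin{proposition}\label{p:mass}
For $0\le t\le T$, $a\in\R$ and $y\ge h$,
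\begin{gather}
\int_a^{a+T}|u(x,t)|^2\dd x\lesssim T,\label{locmass}\\
|\Phi^\pm|\lesssim(T+|x|)\,\omega,\qquad|M|\lesssim T+|x|,\qquad D\lesssim T\omega,\label{Phibound}\\
\av{q^\pm}_t\lesssim|z|^{-2},\qquad D\lesssim T(q^++q^-).\label{qbound}
\end{gather}
\end{proposition}

\begin{proof}
For fixed $(x,t)$ consider the subharmonic function
\[
F(z)=\log\left|\frac{\psi^+(x,t,z)\,\e^{-\ii z^2t}}{\psi_2^+(x,0,z)}\right|=\tfrac12\log\left(1+|m^+(x,0,z)|^2\right)+\int_0^tg(x,t',z)\dd t' .
\]
We have $|g|\le y(4|\xi|+|u|)$. Together with \eqref{qual}, this shows that $F$ is bounded on $\Omega$. It also shows that on $\partial\Omega$
\[
F\lesssim(1+|\xi|)^{-2}\Lambda(x),\qquad\Lambda(x):=T+\int_0^T|u(x,t')|\dd t' .
\]
The Phragm\'en--Lindel\"of principle gives $F\lesssim\Lambda(x)(y+1)/|z+\ii|^2$ in $\Omega$. Using also \eqref{refl}, we obtain the one-sided bounds
\begin{equation}\label{onesided}
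\Phi^\pm(x,t,z)-\Phi^\pm(x,0,z)\lesssim\Lambda(x)\,\omega(z),\qquad y\ge h .
\end{equation}
By \eqref{masslim}, the two signs together give $|M(x,t)-M(x,0)|\lesssim\Lambda(x)$.

Let $M_*<\infty$ be the supremum over $a$ and $t$ of the left side of \eqref{locmass}. By Cauchy--Schwarz, every interval of length $T$ contains a point where $\Lambda\le T+\sqrt{TM_*}$. Taking such points on both sides of $[a,a+T]$, we find $M_*\lesssim T+\sqrt{TM_*}$. This proves \eqref{locmass}, and so $\Lambda\lesssim T$ at these points.

The functions $\Phi^\pm$ are monotone in $x$, and $|\Phi_x^\pm|\lesssim\omega$ at $t=0$. Therefore \eqref{onesided} holds at every $x$ with $T$ in place of $\Lambda(x)$. Since $D\lesssim\omega$ at $t=0$, adding the two bounds gives $D\lesssim T\omega$. Since $D\ge0$, the upper bound for $\Phi^\mp$ gives the matching lower bound for $\Phi^\pm$. With \eqref{masslim} this proves \eqref{Phibound}.

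The first bound in \eqref{qbound} follows from \eqref{weight}, \eqref{fg} and \eqref{Phibound}. The second follows from \eqref{defD} if $q^+,q^-\le\frac14$, and from $D\lesssim T$ otherwise.
\end{proof}

The same proof applies if the solution is given only on $[0,T']$ with $T'\le T$.

\section{A quadratic identity and the fourth moment}\label{s:id}

Set
\[
A=\av{|u|^4},\qquad B^\pm(y)=4y^3\int_\R\av{(q^\pm)^2}\dd\xi .
\]
By \eqref{asym} and \eqref{qbound},
\begin{equation}\label{Bends}
\lim_{y\to\infty}B^\pm(y)=\frac\pi8A,\qquad B^\pm(y)\lesssim y^2 .
\end{equation}
In this section we prove the following.

\begin{proposition}\label{p:L4}
We have $A\lesssim1$. There is $y_0$, depending only on $K$, such that
\[
\left|B^\pm(y)-\tfrac\pi8A\right|\lesssim y^{-1/20},\qquad y\ge y_0 .
\]
\end{proposition}

\subsection{The identity}

Define
\[
\Theta=\omega\,\partial_\xi\Big(\frac{\Phi^+}\omega\Big),\qquad\mathcal D^\pm(x,t,y)=\int_\R\left(\Phi^\pm-\tfrac12q^\pm\right)\dd\xi\mp\frac\pi2M .
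\]

\begin{lemma}\label{l:id}
For $y\ge2h$,
\begin{equation}\label{identity}
\frac{\mathrm dB^+}{\mathrm dy}=\int_\R\av{(f\Theta)_t-(g\Theta)_x}\dd\xi+2y^2\frac{\mathrm d}{\mathrm dy}\av{\mathcal D^+_x}.
\end{equation}
\end{lemma}

\begin{proof}
Since $f_t=g_x$ and $\Theta=\Phi_\xi-(\omega_\xi/\omega)\Phi$, we have
\[
(f\Theta)_t-(g\Theta)_x=fg_\xi-gf_\xi=8y^2q^2+2y^2(sq_\xi-qs_\xi).
\]
Because $m$ is meromorphic in $z$,
\[
(1-2q)b_\xi+2bq_\xi=\frac{2\,(m'+m^2\overline{m'})}{(1+|m|^2)^2}=-\ii\,b_y,\qquad m'=\partial_zm .
\]
The outer equality extends across the poles of $m$ by continuity. Multiplying by $\bar u$ and taking imaginary parts gives $(1-2q)s_\xi+2sq_\xi=c_y$. Hence
\begin{equation}\label{jac}
fg_\xi-gf_\xi=8y^2q^2+y^2(c_y-s_\xi).
\end{equation}
On the other hand, \eqref{fg} and \eqref{bloch} give $c=4yq^2+(q-2\Phi)_x$, so
\[
\int c\dd\xi=4y\int q^2\dd\xi-2\mathcal D^+_x-\pi|u|^2 .
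\]
Integrate \eqref{jac} in $\xi$. Since $s\to0$ as $\xi\to\pm\infty$,
\[
\int(fg_\xi-gf_\xi)\dd\xi=\partial_y\Big(4y^3\int q^2\dd\xi\Big)-2y^2\partial_y\mathcal D_x^+ .
\]
Averaging in $(x,t)$ gives \eqref{identity}.

To justify these steps, note that by \eqref{asym} and Cauchy's estimate, $q,q_x,q_y,c,c_y$ and $s_\xi$ are $\mathcal O(\xi^{-2})$ as $\xi\to\pm\infty$ in horizontal strips, uniformly in $(x,t)$. For $z$ in a compact set, the $z$-derivatives of $q$ and $b$ are bounded in $(x,t)$. Indeed, this holds at $t=0$, and the propagator of $\mathcal B$ is bounded and holomorphic in $z$. In particular $\Theta$ grows at most linearly in $x$.
\end{proof}

\subsection{The boundary terms}

\begin{lemma}\label{l:D}
For $y\ge2h$ we have $0\le\mathcal D^\pm\lesssim T\int\left((q^+)^2+(q^-)^2\right)\dd\xi$.
\end{lemma}

\begin{proof}
We have $\Phi-\frac12q\ge\Phi+\frac12\log(1-q)=\log|\psi_2\e^{-\ii\theta}|$. Lemma \ref{l:jensen} and \eqref{masslim} give $\mathcal D^+\ge0$, and by symmetry $\mathcal D^-\ge0$.

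The function $H=\psi_1^-\psi_2^+/W=(1-m^+m^-)^{-1}$ is holomorphic, is bounded by $\e^D$, and equals $1+\mathcal O(|z|^{-2})$. By Lemma \ref{l:jensen}, $\int\log|2-H|\dd\xi\ge0$. Therefore
\[
\mathcal D^++\mathcal D^-\le\int\Big(D-\frac{q^++q^-}2+\log|2-H|\Big)\dd\xi .
\]
Where $q^+,q^-\le\frac14$, the integrand equals
\[
\log|1-(H-1)^2|-\tfrac12\sum_\pm\left(\log(1-q^\pm)+q^\pm\right)\le C\left((q^+)^2+(q^-)^2\right).
\]
Elsewhere it is at most $2D+\log3\lesssim T$.
\end{proof}

Let $S_Y=\{Y\le y\le2Y\}$ and
\[
\|F\|_{r,Y,t}=\Big(Y^{-2}\iint_{S_Y}\av{|F|^r}_t\dd\xi\dd y\Big)^{1/r}.
\]
We write $\|F\|_{r,Y}$ when $\av\cdot_t$ is replaced by $\av\cdot$. Fix the conjugate exponents $r=40/19$ and $r'=40/21$.

\begin{lemma}\label{l:Theta}
For $Y\ge8h^2$ and $0\le t\le T$ we have $\|Yz\Theta\|_{r',Y,t}\lesssim TY^{-3/20}$.
\end{lemma}

\begin{proof}
Put $\Psi^\pm=\Phi^\pm\mp M\omega$. These functions are subharmonic, $|\Psi^\pm|\lesssim(T+|x|)\omega$, and $\Theta=\Psi^+_\xi-(\omega_\xi/\omega)\Psi^+$. By Lemma \ref{l:jensen} the integrals $\int\Psi^\pm\dd\xi$ are nonnegative. Their sum is $\int D\dd\xi$, so \eqref{qbound} gives
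\begin{equation}\label{meanPsi}
\av{\Big|\int\Psi(\xi+\ii y)\dd\xi\Big|}_t\lesssim\frac Ty .
\end{equation}

Let $y\ge4h^2$. On the line of height $y$, the function $\Psi$ is at most the Poisson integral of its values at height $\sqrt y$. The Poisson kernel differs from its translate by $\xi'$ by at most $C\min(1,|\xi'|/y)$ in $L^1$. Since $\int\Psi\dd\xi\ge0$, the $L^1$ norm of $\Psi$ is at most twice that of its positive part. Thus
\[
\int|\Psi(\xi+\ii y)|\dd\xi\le2\Big|\int\Psi(\xi+\ii\sqrt y)\dd\xi\Big|+C\int\min\Big(1,\frac{|\xi|}y\Big)\,|\Psi(\xi+\ii\sqrt y)|\dd\xi .
\]
By \eqref{meanPsi} and the pointwise bound on $\Psi$,
\begin{equation}\label{L1Psi}
\av{\int|\Psi(\xi+\ii y)|\dd\xi}_t\lesssim Ty^{-1/2}\log y\lesssim Ty^{-2/5}.
\end{equation}

Tile $S_Y$ by squares $Q$ of side $Y$ and centre $z_Q$. Put
\[
d_Q=\frac Y{|z_Q|},\qquad V_Q=\frac{|z_Q|^2}{TY^3}\iint_{2Q}|\Psi|\dd\xi\dd y .
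\]
Then $V_Q\lesssim1+|x|/T$, and $\sum_Qd_Q^2\av{V_Q}_t\lesssim Y^{-2/5}$ by \eqref{L1Psi}. For a subharmonic function, the $W^{1,r'}$ norm on a unit square is controlled by the $L^1$ norm on the doubled square. This follows from the Riesz decomposition, because $r'<2$. Since $|\omega_\xi/\omega|\le2/Y$, rescaling gives
\[
Y^{-2}\iint_Q|Yz\Theta|^{r'}\dd\xi\dd y\lesssim(T\,d_QV_Q)^{r'}.
\]
All moments of $1+|x|/T$ with respect to $\chi$ are bounded, so H\"older's inequality gives $\av{V_Q^{r'}}_t\lesssim\av{V_Q}_t^{3/4}$. Finally, since $4r'-6>1$,
\[
\sum_Qd_Q^{r'}\av{V_Q}_t^{3/4}\le\Big(\sum_Qd_Q^2\av{V_Q}_t\Big)^{3/4}\Big(\sum_Qd_Q^{4r'-6}\Big)^{1/4}\lesssim Y^{-3/10}.
\]
Taking the power $1/r'>1/2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:L4}]
Let $y_0\ge8h^2$ and $B_*=\sup_{y\ge y_0}(B^++B^-)$. By \eqref{Bends}, $\frac\pi4A\le B_*<\infty$. Let $Y\ge y_0$. On $S_Y$, formula \eqref{fg}, the bound $|s|\le2|u|\sqrt q$ and Young's inequality give
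\[
|Yf/z|^r\lesssim Y^rq,\qquad|Yg/z|^r\lesssim Y^{2r}\Big(q+\frac{|u|\sqrt q}{|z|}\Big)^r\lesssim Y^{2r}\Big(q^2+\frac{|u|^4}{|z|^4}\Big).
\]
Here we used $q\le1$ and $2<r<4$. As $1-2/r=1/20$, it follows that
\[
\|Yf/z\|_{r,Y,t}\lesssim Y^{1/20},\qquad\|Yg/z\|_{r,Y}\lesssim Y^{1/10}B_*^{1/r}.
\]
By \eqref{weight}, H\"older's inequality and Lemma \ref{l:Theta},
\begin{align*}
\iint_{S_Y}\left|\av{(f\Theta)_t-(g\Theta)_x}\right|\dd\xi\dd y&\le\frac1T\iint_{S_Y}\left(\av{|f\Theta|}_0+\av{|f\Theta|}_T+\av{|g\Theta|}\right)\dd\xi\dd y\\
&\lesssim Y^{-1/20}(1+B_*)^{1/2}.
\end{align*}
By \eqref{weight} and Lemma \ref{l:D}, $|\av{\mathcal D^+_x}|\lesssim y^{-3}B_*$ for $y\ge y_0$.

Now integrate \eqref{identity} from $y$ to $y'$, where $y_0\le y\le y'$. Sum the first term over dyadic strips and integrate the second by parts. With \eqref{refl} we obtain
\begin{equation}\label{Bosc}
|B^\pm(y')-B^\pm(y)|\lesssim y^{-1/20}(1+B_*)^{1/2}+y^{-1}B_* ,
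\end{equation}
with a constant independent of $y_0$. Taking $y=y_0$ gives $B_*\lesssim y_0^2+(1+B_*)^{1/2}+B_*/y_0$. Fix $y_0$ large enough to absorb the last term. Then $B_*\lesssim1$, hence $A\lesssim1$. It remains to let $y'\to\infty$ in \eqref{Bosc}.
\end{proof}

\section{Perturbative argument and higher integrability}\label{s:pert}

We now bound $B^+(y)$ from above. It is essential that the leading constant below is exactly $\pi/8$.

\begin{proposition}\label{p:static}
There is $y_1\ge y_0$, depending only on $K$, such that for $y\ge y_1$
\[
B^+(y)\le\frac\pi8\Big(1+\frac Cy\Big)\av{|u|^4\mathbf 1_{|u|\le y}}+C\av{\min\left(y^2|u|^2,\ y^{-2}|u|^6\right)} .
\]
\end{proposition}

Fix $y\ge y_0$. In this section $z$ ranges over $\Im z\ge y$, and $\xi$-integrals are taken along $\Im z=y$. Write $u=u_\flat+u_\sharp$, where $u_\flat=u\,\zeta(|u|/y)$ and $\zeta:[0,\infty)\to[0,1]$ is smooth, equal to $1$ on $[0,\frac1{20}]$ and to $0$ on $[\frac1{10},\infty)$.

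At each time let $n^\pm$ be the ratios $m^\pm$ for the potential $u_\flat$. The Riccati equation gives $|n^+|_x\ge2y|n^+|-\frac y{10}(1+|n^+|^2)$. So the construction of Appendix~\ref{app:weyl} shows that $n^\pm$ are holomorphic near $\Im z\ge y$, with $|n^\pm|\le\frac1{10}$. Since $u_\flat$ has two bounded derivatives, $n^\pm$ satisfy \eqref{asym} with $u_\flat$ in place of $u$.

\subsection{The part of small amplitude}

\begin{lemma}\label{l:small}
Let $A_6=\av{|u_\flat|^6}$. Then $\int|n^\pm|^2\dd\xi\le Cy$ at every $(x,t)$, and
\[
\av{\int|n^+|^6\dd\xi}\le Cy^{-5}A_6,\qquad 4y^3\av{\int|n^+|^4\dd\xi}\le\frac\pi8\Big(1+\frac Cy\Big)\av{|u_\flat|^4}+Cy^{-2}A_6 .
\]
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{defI}
\mathcal I[F](x)=-\int_0^\infty F(x+\sigma)\,\e^{2\ii z\sigma}\dd\sigma .
\end{equation}
The Riccati equation for $n=n^+$ reads $n=\ell+\mathcal I[\bar u_\flat n^2]$, where $\ell=\mathcal I[u_\flat]$. Let $\|\cdot\|_k$ be the norm of $L^k(\mathrm d\xi)$. Since $|u_\flat n|\le y/100$, Minkowski's inequality and \eqref{weight} show that $n-\ell$ is at most half as large as $n$ in each of the norms $\sup_x\|\cdot\|_2$ and $\av{\|\cdot\|_k^6}^{1/6}$, $k=4,6$. These norms of $n$ are finite by \eqref{asym}, so they are at most twice those of $\ell$.

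Plancherel's theorem gives $\|\ell\|_2^2\le Cy$. The Hausdorff--Young and H\"older inequalities give $\av{\|\ell\|_k^6}\le Cy^{6/k-6}A_6$. This proves the first two claims, and also
\[
\av{\|n-\ell\|_2^2}\le Cy^{-2}\av{|u_\flat|^2\|n\|_4^4}\le Cy^{-5}A_6 .
\]
From $|n|^4\le|\ell|^4+4|n|^3|n-\ell|$ we obtain $\av{\|n\|_4^4}\le\av{\|\ell\|_4^4}+Cy^{-5}A_6$.

It remains to estimate $\ell$. We have
\[
\ell^2=\int_0^\infty J(\sigma)\,\e^{2\ii z\sigma}\dd\sigma,\qquad J(\sigma)=\int_0^\sigma u_\flat(x+\tau)\,u_\flat(x+\sigma-\tau)\dd\tau .
\]
By Cauchy--Schwarz, $|J(\sigma)|^2\le\sigma\int_0^\sigma|u_\flat(x+\tau)|^4\dd\tau$. Plancherel's theorem and \eqref{weight} now give
\[
\av{\|\ell\|_4^4}\le\pi\av{|u_\flat|^4}\int_0^\infty\sigma^2\e^{-(4y-1)\sigma}\dd\sigma=\frac{2\pi}{(4y-1)^3}\av{|u_\flat|^4}.\qedhere
\]
\end{proof}

\subsection{The part of large amplitude}

We diagonalize the ZS equation for $u_\flat$ by setting
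\[
G=\begin{pmatrix}1&n^+\\n^-&1\end{pmatrix},\qquad\tilde\psi^\pm=G^{-1}\psi^\pm,\qquad\tilde q^+=\frac{|\tilde\psi_1^+|^2}{|\tilde\psi^+|^2},\qquad\tilde q^-=\frac{|\tilde\psi_2^-|^2}{|\tilde\psi^-|^2}.
\]

\begin{lemma}\label{l:large}
If $y$ is large in terms of $K$, then $y\av{\int(\tilde q^++\tilde q^-)\dd\xi}\le C\av{|u_\sharp|^2}$.
\end{lemma}

\begin{proof}
Let $U_\sharp$ be the matrix $U$ built from $u_\sharp$. Then
\[
\tilde\psi_x=(\Delta+G^{-1}U_\sharp G)\tilde\psi,\qquad\Delta=\operatorname{diag}\left(-\ii z+u_\flat n^-,\ \ii z-\bar u_\flat n^+\right).
\]
Here $\Re(\Delta_{11}-\Delta_{22})\ge y$. The matrix $U_\sharp$ is anti-Hermitian and differs from $G^{-1}U_\sharp G$ by at most $C|u_\sharp|(|n^+|+|n^-|)$. The $(2,2)$ entry of the full coefficient matrix is $\ii z+\gamma$, where
\[
\gamma=-\bar u_\flat n^+-\frac{\bar u_\sharp n^++u_\sharp n^-}{1-n^+n^-}=\frac{\ii\,(|u|^2-|u_\sharp|^2)}{2z}+\mathcal O(|z|^{-2}).
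\]
Consequently
\begin{align*}
\partial_x\log|\tilde\psi^+\e^{-\ii\theta}|&\ge\Re\gamma+y\tilde q^+-C|u_\sharp|(|n^+|+|n^-|)\sqrt{\tilde q^+}\\
&\ge\Re\gamma+\frac y2\tilde q^+-\frac Cy|u_\sharp|^2\left(|n^+|^2+|n^-|^2\right).
\end{align*}
By Lemma \ref{l:jensen}, $\int\Re\gamma\dd\xi=\frac\pi2(|u|^2-|u_\sharp|^2)$. Set
\[
\mathcal N^\pm=\int\log|\tilde\psi^\pm\e^{\mp\ii\theta}|\dd\xi\mp\frac\pi2M .
\]
The integrands are $\Phi^\pm+\mathcal O(|z|^{-2})$, and their $x$-derivatives are $\mathcal O(\xi^{-2})$. Integrating the last inequality in $\xi$, and using Lemma~\ref{l:small} and \eqref{refl}, we get
\begin{equation}\label{Nineq}
\frac y2\int\tilde q^\pm\dd\xi\le\pm\mathcal N_x^\pm+C|u_\sharp|^2 .
\end{equation}

Lemma \ref{l:jensen} gives $\mathcal N^\pm\ge0$. It also shows that the logarithm of $|\det(\tilde\psi^-,\tilde\psi^+)|=|W|/|1-n^+n^-|$ has integral zero. Hence
\[
\mathcal N^++\mathcal N^-=\int\tilde D\dd\xi,\qquad\tilde D=\log\frac{|\tilde\psi^+||\tilde\psi^-|}{|\det(\tilde\psi^-,\tilde\psi^+)|}\le D+C\lesssim T .
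\]
As in \eqref{qbound}, it follows that $\tilde D\lesssim T(\tilde q^++\tilde q^-)$. By \eqref{weight},
\[
|\av{\mathcal N_x^\pm}|\lesssim\av{\int(\tilde q^++\tilde q^-)\dd\xi}<\infty .
\]
Average \eqref{Nineq} and add the two signs. For large $y$ the terms $\av{\mathcal N^\pm_x}$ are absorbed by the left side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:static}]
From $\psi_1=n^+\psi_2+(1-n^+n^-)\tilde\psi_1$ we get $\sqrt{q^+}\le|n^+|+2\sqrt{\tilde q^+}$. Therefore
\[
(q^+)^2\le|n^+|^4+C|n^+|^6+C\tilde q^+ .
\]
Apply Lemmas \ref{l:small} and \ref{l:large}. Finally, $|u_\flat|\le|u|\mathbf 1_{|u|\le y}$, and both $y^{-2}|u_\flat|^6$ and $y^2|u_\sharp|^2$ are at most $C\min(y^2|u|^2,y^{-2}|u|^6)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Combine Propositions \ref{p:L4} and \ref{p:static}. The contribution of the set $\{|u|\le y\}$ to $\frac\pi8A$ cancels. We are left with
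\[
\av{|u|^4\mathbf 1_{|u|>y}}\le C_0\av{\min\left(y^2|u|^2,\ y^{-2}|u|^6\right)}+C_K\,y^{-1/20},\qquad y\ge y_1,
\]
where $C_0$ is absolute. Let $\delta=\min(\frac1{40},\frac1{4C_0})$. Multiply by $\delta y^{\delta-1}$ and integrate over $y\ge y_1$. This gives
\[
\av{|u|^{4+\delta}}-y_1^\delta A\le C_0\delta\Big(\frac1{2+\delta}+\frac1{2-\delta}\Big)\av{|u|^{4+\delta}}+C_K\le\frac12\av{|u|^{4+\delta}}+C_K .
\]
The average is finite because $u$ is regular. Hence $\av{|u|^{4+\delta}}\lesssim1$. Since $\chi\ge(2\e T)^{-1}$ on $[-T,T]$, this implies \eqref{main}.\qed

\section{Large waves via multi-breathers}\label{s:sharp}

In this section constants may depend on $u_e$ and $k$, but not on $N$ unless we say so.

\subsection{Bloch solutions on an unstable arc}

For the wave \eqref{ell}, the operator $\partial_t+v\partial_x-\frac\ii2\omega_0\sigma_3$ preserves the solutions of \eqref{lax}. It acts on them as $\mathcal A=\mathcal B+v\mathcal L-\frac\ii2\omega_0\sigma_3$. The determinant $R(z)^2=\det\mathcal A$ is a monic real quartic with simple non-real roots. Its coefficients fix the two first integrals of the differential equation for $V$. So, given $v$ and $\omega_0$, they determine $V$ up to a translation and a constant phase.

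We recall the following facts from \cite[Section 2]{GJZZ2}. The quasi-momentum $\mathsf p$ satisfies $\mathrm d\mathsf p=P(z)\,\mathrm dz/R$, where $P$ is a monic real quadratic, and it is real on arcs $\Sigma$ issuing from the roots of $R^2$. Away from these roots, \eqref{lax} has Bloch solutions
\begin{equation}\label{blochsol}
w^\pm(x,t,z)=\e^{\mp\ii tR}\,\e^{\ii\omega_0t\sigma_3/2}\,\varphi^\pm(x-vt,z),\qquad\det(w^+,w^-)=1 .
\end{equation}
On a short closed subarc of $\Sigma$ they are continuous in $z$, and $|\varphi^\pm|$ is bounded above and below.

\begin{lemma}
There is an analytic arc $\Gamma\subset\Sigma\cap\Cx^+$ on which a branch of $R$ satisfies $\Im R\ge\tau>0$.
\end{lemma}

\begin{proof}
Otherwise $R$ and $\mathsf p$ are both real on a non-real arc. Then the real rational functions $R^2$ and $\mathrm d\mathsf p/\mathrm dR=2P/(R^2)'$ are real there, so they take the same values at $z$ and $\bar z$. By L\"uroth's theorem they generate a field $\Cx(\rho)$ with $\rho$ rational. The only pole of $R^2$ is $\infty$, so $\rho$ is totally ramified at $\infty$. But $2P/(R^2)'$ has a simple zero there, so $\deg\rho=1$. The two functions therefore separate all but finitely many points, a contradiction.
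\end{proof}

\subsection{The Darboux transformation}

Let $\psi$ solve \eqref{lax} at $z=\lambda\in\Cx^+$, and let $\Pi$ be the orthogonal projection onto $\psi$. The matrix $I-\frac{\lambda-\bar\lambda}{z-\bar\lambda}\Pi$ maps solutions of \eqref{lax} for $u$ to solutions for the new NLS solution
\begin{equation}\label{onestep}
u+2(\Im\lambda)\,b,\qquad b=2\Pi_{12},
\end{equation}
where $b$ and $q=\Pi_{11}$ obey \eqref{bloch}. Iterating with solutions $\psi^{(j)}$ at distinct points $\lambda_1,\dots,\lambda_N$ gives (see \cite{FLT})
\begin{equation}\label{Nstep}
u+2\left(S\mathcal K^{-1}S^*\right)_{12},\qquad S=(\psi^{(1)},\dots,\psi^{(N)}),\qquad\mathcal K_{lj}=\frac{\ii\,\psi^{(l)*}\psi^{(j)}}{\lambda_j-\bar\lambda_l}.
\end{equation}
This expression is unchanged if each $\psi^{(j)}$ is multiplied by a nonvanishing function.

Take the $\lambda_j$ equally spaced along $\Gamma$. The matrix $\mathcal K$ is the entrywise product of a Gram matrix and the positive Cauchy matrix $\mathcal C=(\ii/(\lambda_j-\bar\lambda_l))$. Since $|\lambda_j-\lambda_l|\ge|j-l|/(CN)$,
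\[
(\mathcal C^{-1})_{jj}=2\Im\lambda_j\prod_{l\ne j}\frac{|\lambda_j-\bar\lambda_l|^2}{|\lambda_j-\lambda_l|^2}\le C^N .
\]
The Schur product theorem then gives
\begin{equation}\label{Kinv}
\|\mathcal K^{-1}\|\le C^N\qquad\text{whenever }|\psi^{(j)}|\ge\tfrac12\text{ for all }j .
\end{equation}

\subsection{Proof of Theorem \ref{t:sharp}}

After shortening $\Gamma$, choose $\nu=(1,\e^{\ii\alpha})^\top$ not parallel to $w^+(0,0,z)$ for any $z\in\Gamma$. Let $\psi^{(j)}=w^-(\lambda_j)+\beta_jw^+(\lambda_j)$ be parallel to $\nu$ at $x=t=0$. Then $|\beta_j|\le C$. Let $u_N$ be the transform \eqref{Nstep} of $u_e$, and let $\tilde u_e$ be the transform with all $\beta_j$ replaced by $0$.

\emph{The peak.} At the origin all $N$ projections are onto $\nu$, so
\[
|u_N(0,0)-u_e(0,0)|=2\sum_j\Im\lambda_j\ge N/C .
\]
By \eqref{bloch}, at each step $|b|\le1$, $|b_x|\le C(1+|u|)$ and $|b_{xx}|\le C(1+|u|^2+|u_x|)$. Induction using \eqref{onestep} gives $|\partial_x^ju_N|\le CN^{j+1}$ for $j\le2$, and hence $|\partial_tu_N|\le CN^3$. For a small $c_0$ it follows that
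\begin{equation}\label{peak}
|u_N|\ge2c_0N\qquad\text{for }|x|\le c_0N^{-1},\ |t|\le c_0N^{-2}.
\end{equation}
The same induction shows that all derivatives of $u_N$ are bounded.

\emph{The distant past.} By \eqref{blochsol}, the Darboux matrix that produces $\tilde u_e$ commutes with $\partial_t+v\partial_x-\frac\ii2\omega_0\sigma_3$. So $\tilde u_e$ is a travelling wave with the same $v$, $\omega_0$ and $\det\mathcal A$ as $u_e$. It is therefore $u_e$ up to a translation and a constant phase.

Normalize both sets of vectors by dividing by $|w^-(\lambda_j)|$. At $t=-aN$ they are then bounded in $C^k(\R)$, and they differ by at most $C\e^{-2\tau aN}$ in that norm. By \eqref{Nstep} and \eqref{Kinv}, for a large fixed $a$,
\[
\|(u_N-\tilde u_e)(\cdot,-aN)\|_{C^k}\le C^N\e^{-2\tau aN}\le\e^{-2N}.
\]

\emph{Localization.} Fix $N$; constants may now depend on it. Let $\zeta_L$ equal $1$ on $[-L,L]$ and vanish outside $[-L-1,L+1]$, with derivatives bounded uniformly in $L$. Put $w=\zeta_Lu_N+(1-\zeta_L)\tilde u_e$. This function solves the NLS equation outside $L\le|x|\le L+1$. By Proposition~\ref{p:global}, there is a solution $w+\eta$ for $|t|\le aN$ with $\eta(\cdot,-aN)=0$, and $\eta$ is bounded in $H^1$ uniformly in $L$. Therefore
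\[
\frac{\mathrm d}{\mathrm dt}\int\e^{-|x|/\sqrt L}|\eta|^2\dd x\le C\int\e^{-|x|/\sqrt L}|\eta|^2\dd x+CL^{-1/2}.
\]
By Gronwall's inequality and the $H^1$ bound, $\eta\to0$ locally uniformly as $L\to\infty$. For large $L$, the solution $w+\eta$ satisfies \eqref{peak} with $c_0N$ in place of $2c_0N$. A translation in $x$ and $t$ and a constant phase finish the proof.\qed

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\stepcounter{section}

\subsection{Proof of Lemma \ref{l:weyl}}\label{app:weyl}

By \eqref{refl} it suffices to treat $m^+$. Let $m$ solve $m_x=-2\ii zm+w+\bar wm^2$ for $x\le X$, with $m(X)=0$. Fix a large $\xi_0$ depending on $K$. If $h$ is large, every $z$ in a neighbourhood of the region satisfies either
\[
\text{(i)}\quad y\ge\max(|\xi|,\xi_0),\qquad\text{or}\qquad\text{(ii)}\quad|\xi|\ge\max(y,\xi_0)\ \text{ and }\ y\ge(1+|\xi|)^{1-k}.
\]
In case (i) put $\mu=0$. In case (ii) put
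\[
\mu=\sum_{j=1}^k\frac{\mu_j}{(2\ii\xi)^j},\qquad\mu_1=w,\qquad\mu_{j+1}=-\partial_x\mu_j+\bar w\sum_{l=1}^{j-1}\mu_l\mu_{j-l}.
\]
The residual $E=-2\ii\xi\mu+w+\bar w\mu^2-\mu_x$ equals $w$ in case (i). In case (ii), $|\mu|\lesssim|\xi|^{-1}$ and $|E|\lesssim|\xi|^{-k}(1+|\partial_x^kw|)$.

Write $\mathcal L(z)=\mathcal L(\xi)+y\sigma_3$, and change frame by the unitary matrix $(1+|\mu|^2)^{-1/2}\begin{psmallmatrix}1&\mu\\-\bar\mu&1\end{psmallmatrix}$. The new coefficient matrix is the sum of two parts. One is anti-Hermitian, with off-diagonal entries at most $|E|$. The other is the conjugate of $y\sigma_3$, with off-diagonal entries at most $2y|\mu|$. So the new ratio $\hat m=(m-\mu)/(1+\bar\mu m)$ satisfies
\[
|\hat m|_x\ge y|\hat m|-2|E|-4y|\mu|\qquad\text{as long as }|\hat m|\le1 .
\]
Integrating backwards from $X$, we find in both cases
\[
|\hat m(x)|\le5\sup|\mu|+2\int_x^\infty\e^{-y(x'-x)}|E(x')|\dd x'\lesssim|z|^{-1}.
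\]
For large $\xi_0$ this bound persists for all $x\le X$, and gives $|m|\le\frac12$ and $|m|\lesssim|z|^{-1}$. Let $X\to\infty$ along a subsequence, using Montel's theorem. The limit defines a solution with $\partial_x\log|\psi|=-y\frac{1-|m|^2}{1+|m|^2}\le-\frac35y$. It is unique up to a scalar because the Wronskian is constant.\qed

\subsection{Global solutions for step-like data}

\begin{proposition}\label{p:global}
Let $w$ be smooth on $\R\times[0,T]$, with all derivatives bounded. Suppose that $F=\ii w_t+\frac12w_{xx}+|w|^2w\in C([0,T];H^3)$ and $u_0-w(\cdot,0)\in W^{4,1}(\R)$. Then \eqref{nls} has a unique solution $u=w+\eta$ with $\eta\in C([0,T];H^3)$, and this solution is regular. The norm $\sup_t\|\eta\|_{H^1}$ is bounded in terms of $T$, $\|\eta(0)\|_{W^{4,1}}$, $\sup_t\|F\|_{H^1}$ and the bounds on $w$.
\end{proposition}

For data \eqref{step}, take $w=\zeta u_e^\ell+(1-\zeta)u_e^r$ with a smooth step function $\zeta(x)$. Negative times follow from the symmetry $u(x,t)\mapsto\overline{u(x,-t)}$.

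\begin{proof}
We have $W^{4,1}(\R)\subset H^3(\R)$. The standard contraction argument gives a unique local solution in $H^3$, which is regular and continues as long as $\|\eta\|_{H^1}$ is bounded. By \eqref{locmass}, the $L^2$ norm of $\eta$ on unit intervals stays bounded. Summing the Sobolev inequality over these intervals gives $\int|\eta|^4\le C_1\|\eta\|_2\|\eta\|_{H^1}$. Here and below the constants depend only on the listed quantities. Let
\[
\mathcal V=|w+\eta|^4-|w|^4-4|w|^2\Re(\bar w\eta),\qquad\mathcal E=\int\left(|\eta_x|^2-\mathcal V+C_2|\eta|^2\right)\dd x .
\]
Since $|\mathcal V|$ is at most a multiple of $|\eta|^2+|\eta|^4$, the quantity $\mathcal E$ is comparable to $\|\eta\|_{H^1}^2$ for large $C_2$.

The equation for $\eta$ is $\ii\eta_t+\frac12\eta_{xx}+\frac12\partial_{\bar\eta}\mathcal V+F=0$. So the derivative of $\int(|\eta_x|^2-\mathcal V)$ comes only from $F$ and from the time dependence of $w$. Adding the derivative of the mass term, we obtain
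\[
\frac{\mathrm d\mathcal E}{\mathrm dt}\le C_3\Big(\|\eta\|_{H^1}+\int\left(|\eta|^2+|\eta|^3\right)\dd x\Big)\le C_4(1+\mathcal E).
\]
Gronwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:limit}}

We first gain some regularity on average. By \eqref{bloch} and \eqref{defI}, $b=\mathcal I[2u-4q(u+yb)]$. Using $|b|^2\le4q$, \eqref{qbound} and $A\lesssim1$, we get for $y\ge h$
\[
\av{|\mathcal I[u]|^2}\lesssim\av q+y^{-2}\av{q^2|u|^2}\lesssim\av q+y^{-4}A\lesssim|z|^{-2}+y^{-4}.
\]
Put $u_\chi=\chi^{1/2}u$. Then $\|\mathcal I[u_\chi]-\chi^{1/2}\mathcal I[u]\|_{L^2_x}\lesssim y^{-2}\|u_\chi\|_{L^2_x}$. The operator $\mathcal I$ has Fourier multiplier $1/(\ii(k+2z))$, so
\[
\frac1T\int_0^T\!\!\int_{|k+2\xi|\le y}|\widehat{u_\chi}(k,t)|^2\dd k\dd t\lesssim y^2|z|^{-2}+y^{-2}.
\]
For large $N$ take $y=N^{1/2}$, and cover $N\le|k|\le2N$ by $CN^{1/2}$ such intervals. This dyadic block contributes $\lesssim N^{-1/2}$. Hence $T^{-1}\int_0^T\|u_\chi\|_{H^{1/5}}^2\dd t\lesssim1$.

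Apply this bound and \eqref{main} with $2T$ in place of $T$, in both time directions. For each square $Q=[-L,L]^2$ we find that
\[
\mathbb E_{\mathbb P_T}\left[\|w\|^2_{L^2_tH^{1/5}_x(Q)}+\|w\|^{4+\delta}_{L^{4+\delta}(Q)}\right]
\]
is bounded uniformly for $T\ge\max(L,1)$. Solutions that are bounded in these two norms have $w_t$ bounded in $L^{4/3}_tH_x^{-2}(Q)$. By the Aubin--Lions lemma they form a precompact set in $L^2(Q)$, and by interpolation in $L^4(Q)$. Thus $\mathbb P_T$ is tight along any sequence $T\to\infty$.

The distributional solutions form a closed subset of $L^4_{\rm loc}$, so they carry every limit. A fixed translation changes $\mathbb P_T$ by $\mathcal O(1/T)$ in total variation, so every limit is invariant.

Finally, let $p<4+\delta$. The functional $\int_{[0,1]^2}\min(|w|,\lambda)^p$ is bounded and continuous. Its $\mathbb P_T$-expectation differs from the box average of $\min(|u|,\lambda)^p$ by $\mathcal O(\lambda^p/T)$. By \eqref{main} and Fatou's lemma, removing the truncation costs $\lesssim\lambda^{p-4-\delta}$, both in the box averages and under $\mathbb P$. Letting $T\to\infty$ and then $\lambda\to\infty$ proves the convergence of the moments.\qed

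\begin{thebibliography}{99}\small

\bibitem{ACERRS} D. S. Agafontsev, T. Congy, G. A. El, S. Randoux, G. Roberti and P. Suret, ``Spontaneous modulational instability of elliptic periodic waves: the soliton condensate model'', arXiv:2411.06922

\bibitem{AZ} D. S. Agafontsev and V. E. Zakharov, ``Integrable turbulence generated from modulational instability of cnoidal waves'', Nonlinearity \textbf{29}, 3551--3578 (2016)

\bibitem{Ath} A. G. Athanassoulis, ``Global well-posedness for the focusing Gross--Pitaevskii equation in the one-dimensional Zhidkov space'', arXiv:2611.34274

\bibitem{BM} G. Biondini and D. Mantzavinos, ``Long-time asymptotics for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions at infinity and asymptotic stage of modulational instability'', Comm. Pure Appl. Math. \textbf{70}, 2300--2365 (2017)

\bibitem{BJM} R. J. Buckingham, R. M. Jenkins and P. D. Miller, ``Suleimanov--Talanov self-focusing and the hierarchy of the focusing nonlinear Schr\"odinger equation'', arXiv:2507.01393

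\bibitem{CANB} S. A. Chin, O. A. Ashour, S. N. Nikoli\'c and M. R. Beli\'c, ``Peak-height formula for higher-order breathers of the nonlinear Schr\"odinger equation on non-uniform backgrounds'', arXiv:1611.02753

\bibitem{CERTRS} T. Congy, G. A. El, G. Roberti, A. Tovbis, S. Randoux and P. Suret, ``Statistics of extreme events in integrable turbulence'', arXiv:2307.08884

\bibitem{DS} B. Deconinck and B. L. Segal, ``The stability spectrum for elliptic solutions to the focusing NLS equation'', Phys. D \textbf{346}, 1--19 (2017)

\bibitem{DSS} B. Dodson, A. Soffer and T. Spencer, ``The nonlinear Schr\"odinger equation on $\mathbb Z$ and $\R$ with bounded initial data: examples and conjectures'', arXiv:2003.08849

\bibitem{FLT} B.-F. Feng, L. Ling and D. A. Takahashi, ``Multi-breathers and high order rogue waves for the nonlinear Schr\"odinger equation on the elliptic function background'', arXiv:1812.04212

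\bibitem{Gehring} F. W. Gehring, ``The $L^p$-integrability of the partial derivatives of a quasiconformal mapping'', Acta Math. \textbf{130}, 265--277 (1973)

\bibitem{GJZZ1} T. Grava, R. Jenkins, X. Zhang and Z. Zhang, ``Direct scattering of the focusing nonlinear Schr\"odinger equation with step-like oscillatory initial data'', arXiv:2603.02855

\bibitem{GJZZ2} T. Grava, R. Jenkins, X. Zhang and Z. Zhang, ``Inverse scattering for the focusing nonlinear Schr\"odinger equation with elliptic background and full soliton gas'', arXiv:2606.08321

\bibitem{JM} R. Jenkins and K. D. T.-R. McLaughlin, ``The semiclassical limit of focusing NLS for a family of non-analytic initial data'', arXiv:1106.1699

\bibitem{KMM} S. Kamvissis, K. D. T.-R. McLaughlin and P. D. Miller, \textit{Semiclassical Soliton Ensembles for the Focusing Nonlinear Schr\"odinger Equation}, Princeton University Press, Princeton, 2003

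\bibitem{Klaus} F. Klaus, ``Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\R)$'', arXiv:2609.29147

\bibitem{KWXZ} S. Kotani, Y. Wang, J. Xu and S. Zhang, ``Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions'', arXiv:2609.23324

\bibitem{MF} R. Ma and E. Fan, ``Painlev\'e asymptotics of the focusing nonlinear Schr\"odinger equation with a finite-genus algebro-geometric background'', arXiv:2604.19506

\bibitem{PV} F. Planchon and L. Vega, ``Bilinear virial identities and applications'', Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}, 261--290 (2009)

\bibitem{Tartar} L. Tartar, ``Compensated compactness and applications to partial differential equations'', in \textit{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV}, Pitman, Boston, 136--212 (1979)

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, ``Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media'', Sov. Phys. JETP \textbf{34}, 62--69 (1972)

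\end{thebibliography}
\end{document}
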